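# Tutte's formula in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the number of maps of any genus with any prescribed even vertex degrees. It is a Tutte-type product times a finite sum of nonnegative terms. The coefficients are strictly positive, independent of the degrees and of the number of vertices, and given in closed form. For regular maps, this replaces the hypergeometric formulas of Ercolani, Lega and Tippings by formulas with no undetermined coefficients. Positivity gives asymptotics that are uniform in the degree sequence and allow the genus to grow.

## 1. Introduction

Take labelled vertices of degrees $d_1,\dots,d_m$, each with labelled, cyclically ordered half-edges. Let $\mathcal M_g(d_1,\dots,d_m)$ count the pairings of the half-edges that give a connected map of genus $g$. For a sequence $\boldsymbol\nu=(\nu_1,\dots,\nu_j)$ of positive integers, $j\ge1$, put
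$$\mathcal N_g^0(\boldsymbol\nu)=\mathcal M_g(2\nu_1,\dots,2\nu_j),\qquad \mathcal N_g^1(\boldsymbol\nu)=\mathcal M_g(2\nu_1,\dots,2\nu_j,1,1).$$
Thus $\mathcal N_g^\delta$ counts maps with $2\delta$ legs. When all $\nu_i=\nu$, these are the numbers $\mathcal N_{2\nu,e}(g,j)$ and $\mathcal N_{2\nu,z}(g,j)$ of [ELT]. Write
$$E=\sum_i\nu_i,\qquad F=E-j+2-2g-\delta,\qquad \sigma^2=\sum_i\nu_i(\nu_i-1),\qquad \Delta=\max_i\nu_i .$$
The number of faces is $F$, so the count vanishes if $F\le0$. For $F\ge0$ define
$$\mathcal T=\frac{(E-1+\delta)!}{F!}\prod_{i=1}^jc_{\nu_i},\qquad c_k=k\binom{2k}{k}.$$
We write $(x)_k=x(x-1)\cdots(x-k+1)$. The number of parts of a partition $\lambda$ is always denoted by $n$.

### Previous results

Tutte [T] proved that $\mathcal N_0^0=\mathcal T$. The best explicit results in higher genus that I know of are the following.

* **Regular maps.** Ercolani, Lega and Tippings [ELT, Theorem 2.1] wrote the counts as combinations of ${}_2F_1$ functions, with coefficients that must be found separately for each $(g,\nu)$. Gharakhloo and Latimer [GL] determined these coefficients for $g\le4$ and all $\nu$. Garcia-Failde, Xu, Yang and Zagier [GXYZ] obtained polynomial dependence on $\nu$ in every genus from the Hodge–GUE correspondence [DLYZ].
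* **Mixed degrees.** Barhoumi, Gharakhloo and Hayford [BGH] gave exact formulas in genus one. They note that no general analogue of Tutte's formula is available for $g\ge2$.
* **Asymptotics.** The same paper gives asymptotics for fixed genus and bounded degrees occurring in fixed proportions. For the related family of bipartite maps with genus proportional to size, Budzinski and Louf [BL] give estimates up to subexponential factors.

Several general descriptions are also known. The generating series are rational in "moment" variables [ACKM], and the counts can be expressed through Hodge integrals [DLYZ] or $j$-point functions [DY1]. I claim no novelty for rationality or for polynomiality in $\nu$.

### New results

**Theorem 1.** Let $g\ge1$ and $\delta\in\{0,1\}$. There are strictly positive rational numbers $\gamma^\delta_{g,\lambda}$, indexed by the partitions with $2g-1+\delta\le|\lambda|\le3g-1$, such that for every $\boldsymbol\nu$ with $F\ge0$,
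$$\boxed{\ \mathcal N^\delta_g(\boldsymbol\nu)=\mathcal T\sum_\lambda\gamma^\delta_{g,\lambda}\,I_\lambda\ }\tag{1}$$
where
$$I_\lambda=\sum_{\substack{1\le i_1,\dots,i_n\le j\\ \text{distinct}}}\ \prod_{a=1}^n(\nu_{i_a})_{\lambda_a+1}\int_0^1\frac{s^{2g+n-2}(1-s)^F}{(2g+n-2)!}\prod_{i\notin\{i_1,\dots,i_n\}}\bigl(1+(\nu_i-1)s\bigr)\,ds .$$
The constants are given non-recursively by (11)–(12), a finite sum of binomial coefficients and symmetric group characters whose size is bounded in terms of $g$ alone.

Expanding the last product turns each integral into a finite positive sum of ratios of factorials. For regular maps we obtain the following strengthening of [ELT, Theorem 2.1].

**Corollary 2.** Put $A^\delta_{g,n}(\nu)=\sum\gamma^\delta_{g,\lambda}\prod_a(\nu)_{\lambda_a+1}$, summed over $\lambda$ with $n$ parts. For $g,j\ge1$, $\nu\ge2$ and $F\ge0$,
$$\mathcal N_g^\delta(\nu,\dots,\nu)=c_\nu^j\,(\nu j-1+\delta)!\sum_{n=1}^{\min(j,3g-1)}\frac{(j)_n\,A^\delta_{g,n}(\nu)}{(F+2g+n-1)!}\ {}_2F_1\!\left({n-j,\ 2g+n-1\atop F+2g+n};1-\nu\right).$$
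The coefficients $a^{(0)}_{z,\ell}(g,\nu)$ of [ELT] equal $\sum_n(-1)^{n-\ell}\binom n\ell(\nu-1)^{-n}A^1_{g,n}(\nu)$.

Define the Painlevé I constants by $\rho_0=-1$ and, for $g\ge1$,
$$\rho_g=\frac{(5g-6)(5g-4)}6\rho_{g-1}+\frac12\sum_{h=1}^{g-1}\rho_h\rho_{g-h},\qquad K_g=\frac{2^{1-5g/2}\sqrt\pi\,\rho_g}{\Gamma\left(\frac{5g-1}2\right)} .\tag{2}$$
For example, $K_1=\sqrt{2\pi}/24$ and $K_2=7/1080$.

**Theorem 3 (growing genus).** There is an absolute constant $C$ such that, for all $\delta$, all $\boldsymbol\nu$ and all $1\le g\le\sigma^2/(400\Delta^2)$,
$$\left|\log\frac{\mathcal N_g^\delta(\boldsymbol\nu)}{\mathcal T\,K_g\,\sigma^g}\right|\le C\,g^{3/2}\,\frac\Delta\sigma .$$

Hence $\mathcal N_g^\delta\sim\mathcal TK_g\sigma^g$ whenever $g=o((\sigma/\Delta)^{2/3})$. This removes all three restrictions in [BGH]: fixed genus, bounded degrees and fixed proportions. For regular maps the equivalence holds for $g=o(j^{1/3})$, uniformly in $\nu\ge2$.

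For fixed genus we can also allow $\Delta$ comparable to $\sigma$. Put $\theta_i=(\nu_i-1)/\sigma$ for $i\ge1$, and $\theta_0=\sqrt{E-j}/\sigma$. Then $\sum_{i\ge0}\theta_i^2=1$. Define
$$H(t)=e^{-\theta_0^2t^2/2}\prod_{i\ge1}(1+\theta_it)e^{-\theta_it},\qquad \omega_k(0)=\theta_0^2\,\mathbf 1_{k=1},\qquad\omega_k(i)=\frac{\theta_i^{k+1}}{1+\theta_it}\quad(i\ge1).$$
Let $S_\lambda(t)=\sum\prod_a\omega_{\lambda_a}(i_a)$, summed over the tuples in $\{0,\dots,j\}^n$ whose nonzero entries are distinct. Set
$$\Psi_g(\theta)=\sum_{|\lambda|=3g-1}\gamma^1_{g,\lambda}\int_0^\infty\frac{t^{2g+n-2}}{(2g+n-2)!}H(t)S_\lambda(t)\,dt .$$

**Theorem 4 (all degree sequences).** Fix $g\ge1$. Uniformly over all $\boldsymbol\nu$, as $\sigma\to\infty$,
$$\mathcal N_g^\delta(\boldsymbol\nu)=\mathcal T\sigma^g\bigl(\Psi_g(\theta)+O_g(1/\sigma)\bigr).$$
Moreover, $\Psi_g$ lies between two positive constants that depend only on $g$.

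This covers the many-vertex regime of [BGH], the large-valence regime of [GL], and everything in between.

The theorems concern even degrees and at most two legs. Section 7 shows that the extension of the asymptotics to odd degrees conjectured in [BGH] is false.

**Method.** We use the classical orthogonal polynomial approach [BIZ] and a version of the moment variables of [ACKM]. Solving the Volterra equation order by order around its planar limit is the idea of quasi-triviality; see [DY2]. The key new point is that, in suitable variables, each step divides coefficients by a positive integer and involves no subtraction.

## 2. The constants

Let $J_1,J_2,\dots$ be indeterminates. Put $J_\lambda=\prod_aJ_{\lambda_a}$, and call $|\lambda|$ its *weight*. Define linear operators by
$$\mathcal D_mJ_\lambda=(1-m+|\lambda|)J_\lambda+(m+n)J_1J_\lambda+\sum_{a=1}^nJ_{\lambda+e_a},$$
where $\lambda+e_a$ is $\lambda$ with its $a$-th part increased by one.

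Put $P_0=1$, $P_l^{(0)}=P_l$ and $P_l^{(k+1)}=\mathcal D_{2l+k}P_l^{(k)}$. For $g\ge1$ define $P_g=\sum\gamma^1_{g,\lambda}J_\lambda$ and $Q_g=\sum\gamma^0_{g,\lambda}J_\lambda$ by
$$\sum_\lambda(2g+n-1)\gamma^1_{g,\lambda}J_\lambda=\sum_{\substack{h+l+k=g\\h,l<g}}\frac{P_hP_l^{(2k+1)}}{(2k+1)!},\tag{3}$$
$$Q_g=\frac12\sum_{h+l+k=g}\frac{P_hP_l^{(2k)}}{(2k)!}.\tag{4}$$
The indices $h,l,k$ are nonnegative.

**Lemma 5.** We have $\gamma^\delta_{g,\lambda}>0$ if $2g-1+\delta\le|\lambda|\le3g-1$, and $\gamma^\delta_{g,\lambda}=0$ otherwise. If $|\lambda|=3g-1$, then $\gamma^0_{g,\lambda}=\gamma^1_{g,\lambda}$.

*Proof.* Let $m\ge1$, and suppose that $P$ has nonnegative coefficients and weights at least $m-1$. Then $\mathcal D_mP$ has nonnegative coefficients and weights at least $m$, because the first term of $\mathcal D_m$ vanishes in weight $m-1$. The top weight increases by one. If every monomial of top weight occurs in $P$, the same holds for $\mathcal D_mP$, since every nonempty partition arises by adding a box to a smaller one.

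Now use induction on $g$, noting that $P_0^{(1)}=1$. For $l<g$ and $(l,k)\ne(0,0)$, the polynomial $P_l^{(k)}$ has nonnegative coefficients and weights in $[2l+k-1,\,3l+k-1]$. It contains every monomial of top weight.

So every term on the right of (3) is nonnegative and has weights at least $2g$. Its top weight is $3g-1-k$ if $h\ge1$. If $h=0$, then $1\le k\le g$, the top weight is $3g-k$, and every monomial of that weight occurs. This proves the claim for $P_g$.

In (4), all weights are at least $2g-1$. The terms with $h=0$ contain every monomial of weight $3g-1-k$, for $0\le k\le g$. Two terms equal $P_g/2$, and all the others have weights at most $3g-2$. ∎

For $(l,k)\neq(0,0)$, the coefficient of $J_1^{3l+k-1}$ in $P_l^{(k)}$ is
$$\rho_l^{(k)}:=\rho_l\prod_{i=0}^{k-1}(5l-1+2i)>0 .$$
Indeed, $\mathcal D_{2l+k}$ multiplies this coefficient by $5l-1+2k$, and the coefficient of $J_1^{3g-1}$ in (3) gives the recursion
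$$(5g-2)\rho_g=\sum_{h=1}^{g-1}\rho_h\rho^{(1)}_{g-h}+\tfrac16\rho_{g-1}^{(3)},\tag{5}$$
which becomes (2) on symmetrizing the sum.

The next lemma bounds all the constants uniformly in $g$.

**Lemma 6.** The sum of $\gamma^\delta_{g,\lambda}$ over the partitions with $3g-1-d$ parts is at most $\rho_g(54g)^d/d!$.

*Proof.* Let $\bar P(y)$ denote $P$ with every $J_k$ set to $y$. Write $\preceq$ for coefficientwise inequality, and put $Y=y+9$. Note that $Y^i\preceq Y^{i+1}$. We first prove by induction on $g\ge1$ that $\bar P_g\preceq\rho_gY^{3g-1}$.

Let $(l,k)\ne(0,0)$ and $m=2l+k$. The monomials of $P_l^{(k)}$ satisfy $1-m+|\lambda|\le l\le m$. Hence
$$\bar P_l^{(k+1)}\preceq(1+y)(m+y\partial_y)\bar P_l^{(k)} .$$
Also $y\partial_yY^i\preceq iY^i$. So for $l<g$, induction on $k$ gives
$$\bar P_l^{(k+1)}\preceq\rho_l^{(k+1)}(y+1)Y^{3l+k-1}\preceq\rho_l^{(k+1)}Y^{3l+k}.\tag{6}$$

By (2), $\rho_l^{(2)}\le6\rho_{l+1}$. Comparing the remaining factors gives $\rho_l^{(k+2)}\le6\rho_{l+1}^{(k)}$. Therefore
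$$\rho_l^{(2k+i)}\le6^k\rho_{l+k}^{(i)}\qquad(i=0,1).\tag{7}$$

Consider first the terms of (3) with $k=0$ or $(h,k)=(0,1)$. By (5) and (6), their sum is $\preceq(5g-2)\rho_g(y+1)Y^{3g-2}$. By (6) and (7), the sum of the other terms is $\preceq Y^{3g-2}$ times
$$\sum_{h=1}^{g-1}\rho_h\rho_{g-h}^{(1)}\sum_{k\ge1}\frac{6^k}{(2k+1)!}+\rho_g^{(1)}\sum_{k\ge2}\frac{6^k}{(2k+1)!}.$$
This number is at most $\bigl(1.4(5g-2)+0.4(5g-1)\bigr)\rho_g\le2(5g-2)\rho_g$. Since $3(5g-2)\le9(2g-1)$, we get
$$(2g-1+y\partial_y)\bar P_g\preceq(5g-2)\rho_g(y+3)Y^{3g-2}\preceq(2g-1+y\partial_y)\rho_gY^{3g-1}.$$
The operator $2g-1+y\partial_y$ is diagonal and positive, so the induction is complete.

For $Q_g$, apply (6) and (7) to (4), using $\sum_{h=1}^{g-1}\rho_h\rho_{g-h}\le2\rho_g$ and $\cosh\sqrt6<6$. This gives $\bar Q_g\preceq\bar P_g+9\rho_gY^{3g-2}$. So both $\bar P_g$ and $\bar Q_g$ are $\preceq\rho_g(y+18)^{3g-1}$. Now take the coefficient of $y^{3g-1-d}$. ∎

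**Examples.** In genus one, $P_1=J_1^2/6+J_2/12$ and $Q_1=P_1+J_1/4$. In genus two, put
$$X=980J_1^5+1760J_1^3J_2+545J_1J_2^2+420J_1^2J_3+102J_2J_3+64J_1J_4+5J_5 .$$
Then
$$\begin{aligned}1440P_2&=X+700J_1^4+910J_1^2J_2+118J_2^2+180J_1J_3+18J_4,\\
1440Q_2&=X+2160J_1^4+2700J_1^2J_2+333J_2^2+510J_1J_3+48J_4+1050J_1^3+780J_1J_2+90J_3 .\end{aligned}$$
For two vertices of degrees 4 and 6, formula (1) gives 600 maps of genus one and 156 of genus two. With Tutte's 144 planar maps, the total is $900=9!!-3!!\cdot5!!$, the number of connected pairings.

## 3. Generating series

Fix an arbitrarily large integer $K\ge3g$, and work in the ring $\mathbb Q[x^{\pm1},\alpha^{\pm1}][[\eta_1,\dots,\eta_K]]$. Write $\partial=\partial/\partial x$. Define
$$R_g=\frac x\alpha\mathbf 1_{g=0}+\sum_{j\ge1}\frac1{j!}\sum_{\nu_1,\dots,\nu_j\le K}\mathcal N_g^1(\boldsymbol\nu)\,\frac{x^F}{\alpha^{E+1}}\prod_i\frac{\eta_{\nu_i}}{c_{\nu_i}},$$
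$$B_g=\frac{x^2}{2\alpha^2}\mathbf 1_{g=0}+\sum_{j\ge1}\frac1{j!}\sum_{\nu_1,\dots,\nu_j\le K}E(E+1)\,\mathcal N_g^0(\boldsymbol\nu)\,\frac{x^F}{\alpha^{E+2}}\prod_i\frac{\eta_{\nu_i}}{c_{\nu_i}} .$$
Here $F$ is taken with $\delta=1$ in the first line and with $\delta=0$ in the second.

**Lemma 7 (Volterra equation).** We have
$$-\partial_\alpha R_g=\sum_{h+l+k=g}\frac{R_h\,\partial^{2k+1}R_l}{(2k+1)!},\qquad B_g=\frac12\sum_{h+l+k=g}\frac{R_h\,\partial^{2k}R_l}{(2k)!}.\tag{8}$$

*Proof.* For $\alpha>0$, regard the weight $\exp(-\alpha\xi^2/2+\sum_k\eta_k\xi^{2k}/c_k)$ as a formal series in $\eta$. Its monic orthogonal polynomials have squared norms $h_N$. They satisfy $\xi\pi_N=\pi_{N+1}+R(N)\pi_{N-1}$, with $R(N)=h_N/h_{N-1}$ and $R(0)=0$.

We use the following classical facts [BIZ]. Up to a constant, $Z_N=h_0\cdots h_{N-1}$ is the $N\times N$ Hermitian matrix integral with this weight, and $R(N)$ is the variance of the trace. Wick's theorem expands $\log Z_N$ and $R(N)$ in connected maps with zero and two legs respectively, with weight $N$ per face and $1/\alpha$ per edge. Thus
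$$R(N)=\sum_gR_g\big|_{x=N},\qquad\partial_\alpha^2\log Z_N=\sum_gB_g\big|_{x=N}.$$

By orthogonality, $-\partial_\alpha\log h_N=\frac12\bigl(R(N+1)+R(N)\bigr)$. Hence
$$-\partial_\alpha R(N)=\tfrac12R(N)\bigl(R(N+1)-R(N-1)\bigr).$$
It follows that $\partial_\alpha^2\log h_N=\frac14\bigl(R(N+1)R(N+2)-R(N-1)R(N)\bigr)$. Telescoping gives
$$\partial_\alpha^2\log Z_N=\tfrac14R(N)\bigl(R(N+1)+R(N-1)\bigr).$$

The coefficient of each monomial in $\eta$ is a polynomial in $N$. So we may replace $N$ by $x$ and expand the shifts by Taylor's formula. Give $x$, $\alpha$, $\eta_k$ the degrees $1$, $0$, $1-k$. Then $R_g$ and $B_g$ are homogeneous of degrees $1-2g$ and $2-2g$. Separating degrees gives (8). ∎

Let $\varphi(z)=\sum_k\eta_kz^k$, and let $r=x/\alpha+O(\eta)$ be the solution of $\alpha r=x+\varphi(r)$. From now on we substitute
$$W=\frac1{\alpha-\varphi'(r)},\qquad w=\frac Wr,\qquad J_k=r^kW\varphi^{(k+1)}(r).$$

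**Proposition 8.** We have $R_g=rw^{2g}P_g$ for $g\ge0$, and $B_g=r^2w^{2g}Q_g$ for $g\ge1$.

*Proof.* Implicit differentiation gives $-\partial_\alpha r=r\,\partial r$ and
$$\partial r=W=rw,\qquad\partial w=w^2(J_1-1),\qquad\partial J_k=w\bigl((k+J_1)J_k+J_{k+1}\bigr).$$
Therefore $\partial(rw^mJ_\lambda)=rw^{m+1}\mathcal D_mJ_\lambda$.

The derivation $D=-\partial_\alpha-r\partial$ satisfies $Dr=0$, $Dw=Ww$ and $DJ_k=WJ_k$. Therefore
$$(D-W)(rw^{2g}J_\lambda)=(2g+n-1)\,r^2w^{2g+1}J_\lambda .\tag{9}$$

The identity $R_0=r$ is the classical planar string equation [BIZ]. Let $g\ge1$, and assume the formula for $R_l$ for all $l<g$. Then $\partial^kR_l=rw^{2l+k}P_l^{(k)}$. In the first equation of (8), move the terms $r\,\partial R_g$ and $R_g\,\partial r$ to the left. By (3) and (9), the difference $Z=R_g-rw^{2g}P_g$ satisfies $(D-W)Z=0$.

Now give each of $x$, $\alpha$, $\eta_k$ degree one. Then $r$ and the $J_k$ have degree $0$, $w$ has degree $-1$, and $R_g$ has degree $F-E-1+j=-2g$. So $Z$ is homogeneous of degree $-2g$.

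Suppose $Z\ne0$, and let $Z_*$ be its part of lowest order $j$ in $\eta$. It is a combination of terms $(x/\alpha)^p\alpha^{-2g-j}\eta_{\nu_1}\cdots\eta_{\nu_j}$. At $\eta=0$ the operator $D-W$ equals $-\partial_\alpha-(x/\alpha)\partial-1/\alpha$. This multiplies $Z_*$ by $(2g+j-1)/\alpha\ne0$, a contradiction. So $Z=0$.

The formula for $B_g$ now follows from (4) and (8). ∎

## 4. Proofs of Theorem 1 and Corollary 2

Set $\alpha=1$. Let $\Phi=R_g$ if $\delta=1$, and $\Phi=B_g$ if $\delta=0$. By Proposition 8,
$$\Phi=r^{2-\delta}w^{2g}\sum_\lambda\gamma^\delta_{g,\lambda}J_\lambda .$$
By definition,
$$\partial_{\eta_{\nu_1}}\cdots\partial_{\eta_{\nu_j}}\Phi\big|_{\eta=0}=U(\boldsymbol\nu)\,x^F,\qquad U(\boldsymbol\nu):=\frac{(E+1-\delta)!}{(E-1+\delta)!}\,\frac{\mathcal N_g^\delta(\boldsymbol\nu)}{\prod_ic_{\nu_i}}.\tag{10}$$

### Proof of (1)

Fix $\lambda$. Put $q=2g+n-2$ and $e=|\lambda|+2-\delta-2g$. By Lemma 5, $e\ge1$. We have $r^{2-\delta}w^{2g}J_\lambda=W\psi(r)$, where
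$$\psi(z)=z^e\prod_a\varphi^{(\lambda_a+1)}(z)\sum_{k\ge0}\frac{(q+k)!}{q!\,k!}\varphi'(z)^k .$$
Lagrange's formula for $r=x+\varphi(r)$ (see [G]) states that
$$\frac{\psi(r)}{1-\varphi'(r)}=\sum_{p\ge0}\frac1{p!}\partial^p\bigl(\varphi(x)^p\psi(x)\bigr).$$

Apply the $j$ derivatives of (10) and set $\eta=0$. Each factor $\varphi^{(i)}(x)$ is linear in $\eta$, so it must receive exactly one derivative. We therefore choose:

* distinct indices $i_1,\dots,i_n$ for the factors $\varphi^{(\lambda_a+1)}$;
* a set $A$ of $k$ further indices for the factors $\varphi'$;
* the remaining $p=j-n-k$ indices for the factors $\varphi$.

The orderings of the last two sets cancel $k!\,p!$. Before $\partial^p$ is applied, the exponent of $x$ is $e+E-|\lambda|-n-k=F+p$. So the coefficient of $x^F$ is
$$\sum_{i_1,\dots,i_n}\prod_a(\nu_{i_a})_{\lambda_a+1}\sum_A\frac{(q+k)!\,(F+p)!}{q!\,F!}\prod_{i\in A}\nu_i .$$

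The number $q+k+F+p+1=E+1-\delta$ does not depend on $\lambda$ or $A$. The beta integral therefore gives
$$(q+k)!\,(F+p)!=(E+1-\delta)!\int_0^1s^{q+k}(1-s)^{F+p}\,ds .$$
Finally,
$$\sum_A(1-s)^p\prod_{i\in A}(\nu_is)=\prod_{i\notin\{i_1,\dots,i_n\}}(1-s+\nu_is).$$
Hence $U(\boldsymbol\nu)=\frac{(E+1-\delta)!}{F!}\sum_\lambda\gamma^\delta_{g,\lambda}I_\lambda$, which is (1). Positivity of the constants is Lemma 5.

### Closed form of the constants

Introduce variables $v_1,\dots,v_{3g-1}$, and substitute for $x$ and $\eta$ so that
$$x+\varphi(z)=1+\sum_kv_k\frac{(z-1)^{k+1}}{(k+1)!}.$$
This substitution is legitimate, since $x=1+O(v)$ and $\eta=O(v)$. It gives $r=w=1$ and $J_k=v_k$. So $\Phi$ becomes $\sum_\lambda\gamma^\delta_{g,\lambda}\prod_av_{\lambda_a}$. Writing $\eta_0=x$, the chain rule gives
$$\partial_{v_k}=\frac1{(k+1)!}\sum_{b=0}^{k+1}(-1)^{k+1-b}\binom{k+1}b\partial_{\eta_b}.$$

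For a nonzero sequence $\beta=(\beta_1,\dots,\beta_n)$ of nonnegative integers, let $\beta^+$ list its positive entries, and let $z(\beta)$ count its zeros. Let $|\mathrm{Aut}\,\lambda|$ be the product of the factorials of the multiplicities of $\lambda$. Differentiating at $v=0$ and using (10), we obtain
$$\gamma^\delta_{g,\lambda}=\frac1{|\mathrm{Aut}\,\lambda|}\sum_{\substack{0\le\beta_a\le\lambda_a+1\\\beta\ne0}}\bigl(F(\beta^+)\bigr)_{z(\beta)}\,U(\beta^+)\prod_{a=1}^n\frac{(-1)^{\lambda_a+1-\beta_a}}{\beta_a!\,(\lambda_a+1-\beta_a)!}.\tag{11}$$

Only maps with at most $6g-1$ edges enter $U(\beta^+)$. Their numbers are given by the classical character formula (see [LZ]). If $d_1+\dots+d_m=2e$, then
$$\mathcal M_g(d)=[x^{e-m+2-2g}]\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{A\in\pi}\ \sum_{\tau\vdash2e_A}\frac{\chi^\tau(d_A)\,\chi^\tau(2^{e_A})}{2^{e_A}\,e_A!}\prod_{(u,v)\in\tau}(x+v-u).\tag{12}$$
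Here $\pi$ runs over the set partitions of $\{1,\dots,m\}$ in which each block $A$ has even degree sum $2e_A$. The arguments of the irreducible character $\chi^\tau$ are the cycle types $d_A=(d_i)_{i\in A}$ and $(2,\dots,2)$. The sum over $\tau$ is Frobenius' count of all pairings by number of faces, and the sum over $\pi$ extracts the connected ones. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

When all $\nu_i=\nu$, the $(j)_n$ terms of $I_\lambda$ are equal. Each contains Euler's integral for the stated ${}_2F_1$, which gives the formula.

For the last assertion, take $x=1$ and $\varphi(z)=\eta z^\nu$. Then $r=z_0$ and $R_g=z_g$ in the notation of [ELT], and
$$w=\frac1{\nu-(\nu-1)z_0},\qquad J_k=(\nu)_{k+1}\frac{w-1}{\nu-1}.$$
So $z_g=z_0w^{2g}\sum_nA^1_{g,n}(\nu)\bigl(\frac{w-1}{\nu-1}\bigr)^n$. By definition, $a^{(0)}_{z,\ell}$ is the coefficient of $z_0w^{2g+\ell}$ in this expression. ∎

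## 5. Proof of Theorem 3

The following notation is also used in Section 6. Put $m_i=\nu_i-1$, $L=\sum_im_i$ and $b=2g-2+\delta\ge0$. Then $F=L-b$ and $\sigma^2=L+\sum_im_i^2$. With $q=2g+n-2$ we have
$$I_\lambda=\frac1{q!}\int_0^1s^q\,G(s)V_\lambda(s)\,ds,\tag{13}$$
where
$$G(s)=(1-s)^F\prod_i(1+m_is),\qquad V_\lambda(s)=\sum_{i_1,\dots,i_n\text{ distinct}}\ \prod_a\frac{(\nu_{i_a})_{\lambda_a+1}}{1+m_{i_a}s}.$$
We write $t=\sigma s$ and $f(y)=y-\log(1+y)$.

Put $\varepsilon=\Delta/\sigma$ and $\kappa=\varepsilon\sqrt g\le1/20$. We must show that $\sum_\lambda\gamma^\delta_{g,\lambda}I_\lambda=K_g\sigma^ge^{O(\kappa g)}$. All implied constants in this section are absolute. Since $\sigma>0$, we have $\Delta\ge2$ and $1/\sigma\le\varepsilon/2$. Also $L\ge\sigma^2/\Delta\ge800g$, so $F>0$.

Let $\mu_q=\int_0^\infty t^qe^{-t^2/2}dt$. Then $\mu_{q+2}=(q+1)\mu_q$, and Cauchy–Schwarz gives $\mu_{q+1}\le\sqrt{q+1}\,\mu_q$. Therefore
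$$\frac{\mu_{q-1}}{(q-1)!}\le\sqrt{q+1}\,\frac{\mu_q}{q!}.\tag{14}$$
The duplication formula gives $K_g=\rho_g\mu_{5g-3}/(5g-3)!$. Direct differentiation gives
$$-\frac{G'(s)}{G(s)}=\frac1{1-s}\Bigl(\sum_i\frac{\nu_im_is}{1+m_is}-b\Bigr).\tag{15}$$

**Upper bound.** By (15) and $b/\sigma\le g\varepsilon$,
$$-\frac d{dt}\log G\ge\frac1{1-s}\Bigl(\frac t{1+\varepsilon t}-g\varepsilon\Bigr)\ge\frac t{1+\varepsilon t}-2g\varepsilon .$$
The second inequality is clear if the bracket is nonnegative. If it is negative, then $t<2g\varepsilon$, so $s<1/2$, and the inequality again holds. Integrating gives
$$G\le\exp\bigl(-f(\varepsilon t)/\varepsilon^2+2g\varepsilon t\bigr).$$

Substitute $u^2/2=f(\varepsilon t)/\varepsilon^2$. From $\frac{y^2}{2(1+y)}\le f(y)\le\frac{y^2}2$ we get $u\le t\le u(1+\varepsilon u)$. Also $dt/du=u/t+\varepsilon u\le1+\varepsilon u$. So for $q\le5g-3$,
$$\int_0^\sigma t^qG\,dt\le\int_0^\infty u^qe^{-u^2/2+7g\varepsilon u+2\kappa^2u^2}du\le\frac{e^{7\kappa g/2}\,\mu_q}{(1-7\kappa-4\kappa^2)^{(q+1)/2}}=\mu_qe^{O(\kappa g)} .$$
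The middle step uses $2g\varepsilon u\le\kappa(g+u^2)$.

Suppose $\lambda$ has $n=3g-1-d$ parts. Then $V_\lambda\le\sigma^{2n}\Delta^{|\lambda|-n}\le\sigma^{2n}\Delta^d$. By (13) and (14),
$$I_\lambda\le\sigma^g\bigl(\varepsilon\sqrt{5g}\bigr)^d\frac{\mu_{5g-3}}{(5g-3)!}\,e^{O(\kappa g)} .$$
Lemma 6 now gives
$$\sum_\lambda\gamma^\delta_{g,\lambda}I_\lambda\le K_g\sigma^ge^{O(\kappa g)}\sum_{d\ge0}\frac{(54\sqrt5\,\kappa g)^d}{d!}=K_g\sigma^ge^{O(\kappa g)} .$$

**Lower bound.** By positivity we may keep only $\lambda=(1^n)$ with $n=3g-1$. Its coefficient is $\rho_g$, and $q=5g-3$. Choosing the indices one at a time gives
$$V_\lambda\ge\sigma^{2n}(1-n\varepsilon^2)^ne^{-n\varepsilon t}=\sigma^{2n}e^{-O(\kappa g)}e^{-n\varepsilon t}.$$
For $s\le1/2$, (15) gives $-G'/G\le\sigma^2(s+2s^2)$. Hence $G\ge e^{-t^2/2-\varepsilon t^3}$ in this range.

Let $\tau$ be a random variable with density $t^qe^{-t^2/2}/\mu_q$. Then
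$$\Pr(\tau>\sigma/2)\le\frac{4(q+1)}{\sigma^2}\le5\kappa^2,\qquad\mathbb E(n\varepsilon\tau+\varepsilon\tau^3)=O(\kappa g).$$
Jensen's inequality, applied conditionally on $\tau\le\sigma/2$, gives
$$\int_0^{\sigma/2}t^qe^{-t^2/2-n\varepsilon t-\varepsilon t^3}dt\ge\mu_qe^{-O(\kappa g)} .$$
By (13), $\rho_gI_{(1^n)}\ge K_g\sigma^ge^{-O(\kappa g)}$. ∎

## 6. Proof of Theorem 4

Implied constants now depend on $g$. Since $\sigma^2\le L^2+L$, we may assume $F\ge L/2$.

**Bounds on $H$ and $\Psi_g$.** The function $f(y)/y^2=\int_0^1\frac{v\,dv}{1+yv}$ is decreasing and at most $1/2$. So $\theta^2f(t)\le f(\theta t)\le\theta^2t^2/2$ for $0\le\theta\le1$. Since $\sum_{i\ge0}\theta_i^2=1$,
$$e^{-t^2/2}\le H(t)\le(1+t)e^{-t},\qquad0\le S_\lambda(t)\le1.\tag{16}$$
Thus $\Psi_g$ is bounded above.

For the lower bound, put $n=3g-1$ and $\theta_*=\max_{i\ge1}\theta_i$. If $\theta_*\ge1/n$, the one-part partition has $S_{(n)}\ge n^{-n-1}/(1+t)$. Otherwise
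$$S_{(1^n)}\ge(1+t)^{-n}\Bigl(1-\binom n2\theta_*^2\Bigr)\ge\tfrac12(1+t)^{-n}.$$
Both partitions have positive coefficients by Lemma 5. So $\Psi_g$ is bounded below by a positive constant.

**Approximation of $G$.** We have the identity
$$G(s)=H(t)\,(1-s)^{-b}\exp\bigl(L(\log(1-s)+s+s^2/2)\bigr).$$
For $s\le1/2$, the exponent is nonpositive and is $O(t^3/\sigma)$, because $L\le\sigma^2$. Hence
$$G(s)=H(t)\bigl(1+O((t+t^3)/\sigma)\bigr)\qquad(s\le1/2).\tag{17}$$
For $s\ge1/2$ we have $G'/G\le L-2F\le0$. So $G(s)\le G(1/2)=O(\sigma e^{-\sigma/2})$ there.

**Approximation of $V_\lambda$.** We claim that
$$\sigma^{-|\lambda|-n}V_\lambda(s)=S_\lambda(t)+O\bigl((1+t)/\sigma\bigr).\tag{18}$$
On the left, a part $k$ gives the index $i\ge1$ the weight $(\nu_i)_{k+1}\sigma^{-k-1}/(1+\theta_it)$. Replace this weight by $\omega_k(i)+\mathbf 1_{k=1}m_i/\sigma^2$. Both families of weights sum to at most one. The sum over $i$ of the absolute errors is $O((1+t)/\sigma)$:

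* For $k\ge2$, use $(\nu_i)_{k+1}=m_i^{k+1}+O(m_i^k)$ and $\sum_im_i^k\le\sigma^k$.
* For $k=1$, use $(\nu_i)_2=m_i^2+m_i$ and $\sum_im_i\theta_it/\sigma^2\le t/\sigma$.

So the replacement changes the left side of (18) by $O((1+t)/\sigma)$.

Now expand the product over $a$. For each index that carries a weight $m_i/\sigma^2$, drop the requirement that it differ from the other indices. This costs $O(1/\sigma)$, since $m_i/\sigma^2\le1/\sigma$. Summing over such an index gives $L/\sigma^2=\omega_1(0)$. This proves (18).

**Conclusion.** Insert (17) and (18) into (13). By (16) the error terms are integrable, and the range $t\ge\sigma/2$ contributes an exponentially small amount. Hence
$$I_\lambda=\sigma^{|\lambda|-2g+1}\Bigl(\int_0^\infty\frac{t^q}{q!}H(t)S_\lambda(t)\,dt+O(1/\sigma)\Bigr).$$
Partitions with $|\lambda|<3g-1$ contribute $O(\sigma^{g-1})$. For $|\lambda|=3g-1$ we have $\gamma^0_{g,\lambda}=\gamma^1_{g,\lambda}$. The theorem follows from (1). ∎

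## 7. The asymptotic law fails for odd degrees

Conjecture 1 of [BGH] asserts that their fixed-genus asymptotics keep the same constants for maps with $n_d\approx\alpha_dV$ vertices of each degree $d\le p$, odd degrees included. The exponential growth rate is unspecified but depends only on the proportions $\alpha_d>0$. Dividing the cases $g=1$ and $g=0$, the conjecture predicts
$$\frac{\mathcal M_1}{\mathcal M_0}\sim K_1\Bigl(\sum_dn_d\bigl(\tfrac d2-1\bigr)\Bigr)^2\Bigl(\sum_dn_d\,\tfrac d2\bigl(\tfrac d2-1\bigr)\Bigr)^{1/2}.\tag{19}$$

**Proposition 9.** The conjecture is false for $p=3$, even along sequences with even total degree.

*Proof.* Write $\mathcal M_g[n_1,n_2,n_3]$ for the count, and assume $n_3>n_1$. Smoothing a specified vertex of degree two, or deleting a specified leaf, gives
$$\begin{aligned}\mathcal M_g[n_1,n_2,n_3]&=(n_1+2n_2+3n_3-2)\,\mathcal M_g[n_1,n_2-1,n_3]&&(n_2\ge1),\\ \mathcal M_g[n_1,0,n_3]&=3n_3\,\mathcal M_g[n_1-1,1,n_3-1]&&(n_1\ge1).\end{aligned}$$
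The factors do not depend on $g$. So $\mathcal M_1/\mathcal M_0$ depends only on $n_3-n_1$. In particular, it takes the same value at $[2k,2k,4k]$ and at $[4k,2k,6k]$. The right sides of (19) for these two sequences have ratio $\sqrt{5/7}\ne1$. ∎

## References

* **[ACKM]** J. Ambjørn, L. Chekhov, C. F. Kristjansen, Yu. Makeenko, *Matrix model calculations beyond the spherical limit*, Nucl. Phys. B 404 (1993).
* **[BGH]** A. Barhoumi, R. Gharakhloo, N. Hayford, *Universal asymptotics and exact enumeration of Eulerian maps*, arXiv:2607.14342.
* **[BIZ]** D. Bessis, C. Itzykson, J.-B. Zuber, *Quantum field theory techniques in graphical enumeration*, Adv. Appl. Math. 1 (1980).
* **[BL]** T. Budzinski, B. Louf, *Local limits of bipartite maps with prescribed face degrees in high genus*, arXiv:2012.05813.
* **[DLYZ]** B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, *Hodge–GUE correspondence and the discrete KdV equation*, Comm. Math. Phys. 379 (2020).
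* **[DY1]** B. Dubrovin, D. Yang, *Generating series for GUE correlators*, arXiv:1604.07628.
* **[DY2]** B. Dubrovin, D. Yang, *Remarks on intersection numbers and integrable hierarchies. I. Quasi-triviality*, arXiv:1905.08106.
* **[ELT]** N. Ercolani, J. Lega, B. Tippings, *Non-recursive counts of graphs on surfaces*, Enumer. Comb. Appl. 3:3 (2023), S2R20; arXiv:2210.00671.
* **[G]** I. M. Gessel, *Lagrange inversion*, J. Combin. Theory Ser. A 144 (2016).
* **[GL]** R. Gharakhloo, T. Lasic Latimer, *Explicit enumeration and large-valence asymptotics of even-valent maps*, arXiv:2505.01633.
* **[GXYZ]** E. Garcia-Failde, J. Xu, D. Yang, D. Zagier, *On enumeration of $b$-angulations of surfaces from an integrability perspective*, arXiv:2604.26354.
* **[LZ]** S. K. Lando, A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.
* **[T]** W. T. Tutte, *A census of slicings*, Canad. J. Math. 14 (1962).
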